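\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cR{\mathcal{R}}
\def\iR{\mathcal{R}_{\mathsf{inv}}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbf{E}}
\def\Prob{\mathbf{P}}
\def\Ent{\operatorname{Ent}}
\def\dist{\operatorname{dist}}
\def\cyc{\operatorname{cyc}}
\def\Gr{\mathsf{Gr}}
\def\LG{\mathsf{LG}}
\def\quand{\quad\text{and}\quad}

\begin{document}
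\title{Concentration of shapes for reduced words and involution words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a law of large numbers for the Edelman--Greene shape of a random reduced word for an arbitrary permutation, and for the shifted shape of a random (primed) involution word for an arbitrary involution. In $S_n$ a macroscopic deviation from the typical shape has probability $e^{-\Omega(n^2)}$, and the order $n^2$ is optimal. Both results come from a sharp concentration inequality for the Schubert coefficients of any irreducible subvariety of a Grassmannian or other cominuscule flag variety.
\end{abstract}

\section{Introduction}

Let $S_n$ be the symmetric group, with generators $s_i=(i,i+1)$, length function $\ell$, and Demazure product $\circ$. The set $\cR(w)$ of \defn{reduced words} for $w\in S_n$ consists of the shortest sequences $(i_1,\dots,i_d)$ with $w=s_{i_1}\cdots s_{i_d}$. When $z=z^{-1}\in S_n$, the set $\iR(z)$ of \defn{involution words} consists of the shortest sequences with
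\[ z=s_{i_d}\circ\cdots\circ s_{i_1}\circ s_{i_1}\circ\cdots\circ s_{i_d}.\]
Suppose $z$ has $\cyc(z)$ two-cycles. If this product is evaluated from the middle outwards, then exactly $\cyc(z)$ letters create a new two-cycle. These are the \defn{commutations}, and priming any subset of them gives an element of the set $\iR^+(z)$ of \defn{primed involution words} studied by Marberg \cite{Marberg}.

Each of these words has a \defn{shape}. For reduced words this is the partition produced by Edelman--Greene insertion \cite{EG}. For involution words it is the strict partition produced by the shifted version of that algorithm \cite{HMP}, and for primed words we first erase the primes. Shapes are counted by the \defn{Stanley symmetric function} and its involution analogue
\be\label{F-eq}
F_w=\sum_\lambda a_{w\lambda}s_\lambda
\quand
\hat Q_z:=2^{\cyc(z)}\sum_{w\,:\,\cR(w)\subseteq\iR(z)}F_w=\sum_\lambda \hat a_{z\lambda}Q_\lambda .
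\ee
Namely, the number of words of shape $\lambda$ in $\cR(w)$ or $\iR^+(z)$ is the coefficient of $x_1x_2\cdots x_d$ in $a_{w\lambda}s_\lambda$ or $\hat a_{z\lambda}Q_\lambda$. The word property for $\iR^+(z)$ in \cite{Marberg} was developed for use with certain crystals \cite{MT}, whose characters are the functions $\hat Q_z$ and whose highest weights are the shapes in \eqref{F-eq}.

This article is about the shape of a typical word. Random reduced words for the longest element of $S_n$ are well understood \cite{AHRV,Dauvergne}, and Dauvergne \cite[\S1.4]{Dauvergne} raises the problem of treating other permutations as well as involution words. One difficulty is that the longest element has a single shape, whereas the sums \eqref{F-eq} can have exponentially many terms counted with multiplicity \cite{MPY}, with no product formula for the coefficients.

Our main result, Theorem~\ref{main-thm}, shows that to leading order there is always a single shape. There are absolute constants $c,C>0$ with the following property. For each of the sets $\cR(w)$, $\iR(z)$, and $\iR^+(z)$ with $w,z\in S_n$, there is a partition $\lambda^*$ such that the shape $\lambda$ of a uniformly random element satisfies
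\be\label{intro-eq1}
\Prob\bigl(\dist(\lambda,\lambda^*)\geq \varepsilon n^2\bigr)\leq \exp(-c\,\varepsilon^4n^2)
\quad\text{for all }\varepsilon\geq Cn^{-2/5}.
\ee
Here $\dist(\lambda,\mu)$ is half the number of boxes in the symmetric difference of $\lambda$ and $\mu$. The factor $n^2$ in the exponent cannot be improved. For reduced words we also show that $\lambda^*$ is determined, up to $o(n^2)$ boxes, by $n$ and the large-scale form of the permutation matrix of $w$.

The source of \eqref{intro-eq1} is geometric. Let $Y$ be any irreducible subvariety of dimension $D$ in a Grassmannian, and expand its class in terms of Schubert varieties as $[Y]=\sum_{\lambda\vdash D}b_\lambda[X_\lambda]$. Choose $\lambda$ with probability $b_\lambda f^\lambda/\deg Y$, where $f^\lambda$ counts standard tableaux. Theorem~\ref{var-thm} asserts that
\be\label{intro-eq2}
\Prob\bigl(f(\lambda)-\EE f\geq t\bigr)\leq \exp(-2t^2/D)
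\ee
for every $1$-Lipschitz function $f$. The same holds in any product of cominuscule flag varieties, and in this generality the constant $2$ is sharp.

Limit shapes for partitions go back to Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}. The closest antecedent of \eqref{intro-eq1} is work of Biane \cite{Biane}, which gives concentration, without an exponential rate, for outer products and restrictions of irreducible representations of symmetric groups. This applies when $F_w$ is a product of Schur functions of balanced shapes. Matsumoto and \'Sniady \cite{MS} have developed a shifted counterpart. These methods use explicit information about characters that is not available for general $F_w$ or $\hat Q_z$.

For products of projective spaces, an inequality of the form \eqref{intro-eq2} follows from the theory of Lorentzian polynomials \cite{ALOV,BH} together with an entropy argument of Cryan, Guo, and Mousa \cite{CGM}. We reuse their argument. Our contribution at this point is to show that the Hodge index theorem supplies exactly the input it needs on Young's lattice and its relatives. For other applications of the Hodge index theorem to Schur and Schubert classes, see \cite{CR,HMMS,RT}.

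A second idea is needed to get from \eqref{intro-eq2} to \eqref{intro-eq1}. The functions \eqref{F-eq} represent subvarieties of \emph{codimension} $d$, so geometry weights their terms by numbers of skew tableaux rather than by $f^\lambda$. The correct weights appear only in a limit where the dimension is infinite and \eqref{intro-eq2} says nothing. We reach this limit by polynomial extrapolation from finite dimensions.

After fixing notation in Section~\ref{prelim-sect}, we prove the geometric results in Sections~\ref{general-sect} and \ref{var-sect}. Section~\ref{char-sect} provides the estimates for the extrapolation, which is carried out in Section~\ref{word-sect}. Section~\ref{near-sect} gives the application to nearby permutations.

\section{Preliminaries}\label{prelim-sect}

Throughout, $X=G/P$ is a product of complex \defn{cominuscule flag varieties} and $H$ is the hyperplane class of its minimal projective embedding. We use the following standard facts \cite{Brion,Proctor,TY}.

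\begin{enumerate}
\item[(P1)] The Schubert varieties $X_\lambda$ are indexed by the order ideals $\lambda$ of a finite poset $\Lambda$. Each $X_\lambda$ is normal of dimension $|\lambda|$ and is the union of the Schubert cells $X_\mu^\circ$ with $\mu\subseteq\lambda$. We call $\lambda$ a \defn{shape}, its elements \defn{boxes}, and its maximal elements \defn{corners}.
\item[(P2)] Inclusion of shapes agrees with the left weak order on the corresponding minimal coset representatives $w_\lambda$ in the Weyl group.
\item[(P3)] There are positive integers $m_p$ for $p\in\Lambda$ such that the restriction of $H$ to any $X_\nu$ is the class of the divisor $\sum_p m_pX_{\nu-p}$, summed over the corners of $\nu$.
\end{enumerate}

Let $\{\sigma_\lambda\}$ be the basis of $H^*(X)$ dual to the homology basis $\{[X_\lambda]\}$. Poincar\'e duality identifies $\sigma_\lambda$ with $[X_{\lambda^\vee}]$ for an inclusion-reversing involution $\lambda\mapsto\lambda^\vee$. Define
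\[\dist(\lambda,\mu):=\tfrac12\bigl(|\lambda\setminus\mu|+|\mu\setminus\lambda|\bigr).\]
This is half the distance in the Hasse diagram of shapes, so $\lambda\mapsto\lambda^\vee$ is an isometry. The term \defn{$1$-Lipschitz} always refers to this metric.

For the Grassmannian $\Gr(N,2N)$, shapes are partitions in the $N\times N$ square. There is a ring homomorphism sending $s_\lambda$ to $\sigma_\lambda$ if $\lambda$ fits in the square and to zero otherwise. The same is true for the Lagrangian Grassmannian $\LG(N,2N)$, with shifted diagrams of strict partitions having $\lambda_1\leq N$ and with $Q_\lambda$ in place of $s_\lambda$ \cite{Pragacz}. The class $H$ is the image of $s_{(1)}=p_1$ or $Q_{(1)}=2p_1$, where $p_r$ is the power sum.

\begin{theorem}[Knutson--Lam--Speyer \cite{KLS}, Pawlowski \cite{Pawlowski}]\label{graph-thm}
Let $w\in S_n$ and $z=z^{-1}\in S_n$. For every $N\geq n$, the function $F_w$ represents the class of an irreducible subvariety of $\Gr(N,2N)$, and $\hat Q_z$ represents the class of an irreducible subvariety of $\LG(N,2N)$.
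\end{theorem}

These are the \defn{graph Schubert varieties}. Each is the closure of the set of graphs of the matrices in one Borel orbit of invertible, respectively invertible symmetric, $N\times N$ matrices. Any $N\geq n$ is allowed because the functions \eqref{F-eq} are unchanged by the inclusion $S_n\subseteq S_N$.

Every Schur function appearing in $F_w$ for $w\in S_n$ has shape inside the $n\times n$ square \cite{EG}, so the same holds for $\hat Q_z$. Since Schur $Q$-functions are Schur positive \cite[\S III.8]{Mac}, it also holds for each $Q_\lambda$ with $\hat a_{z\lambda}\neq0$.

Finally, the \defn{entropy} of a nonnegative random variable $\phi$ is
$\Ent(\phi):=\EE[\phi\log\phi]-\EE[\phi]\log\EE[\phi]$.
We write $\Ent(\phi\mid\cdot\,)$ for the same expression formed with conditional expectations.

\section{Random chains of shapes}\label{general-sect}

Fix an irreducible subvariety $Y\subseteq X$ of codimension $d$ with $[Y]=\sum_\lambda a_\lambda\sigma_\lambda$. The coefficients $a_\lambda$ are nonnegative. For each shape $\nu$ with $|\nu|\geq d$ let
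\[c_\nu:=\int_{X_\nu}[Y]\,H^{|\nu|-d}.\]
Then $c_\nu=a_\nu$ if $|\nu|=d$, while $c_\nu=\sum_p m_pc_{\nu-p}$ if $|\nu|>d$ by (P3).

\begin{definition}
Suppose $c_\nu>0$ and $|\nu|=K$. The \defn{descending chain} from $\nu$ is the Markov chain $\nu=\lambda_K\supset\lambda_{K-1}\supset\dots\supset\lambda_d$ that moves from $\mu$ to $\mu-p$ with probability $m_pc_{\mu-p}/c_\mu$. Write $\Prob_\nu$ for the distribution of $\lambda_d$.
\end{definition}

Multiplying the transition probabilities along each path gives
\be\label{law-eq}
c_\nu\,\Prob_\nu(\lambda)=a_\lambda\int_{X_\nu}\sigma_\lambda H^{K-d}.
\ee
Our first goal is to understand two consecutive steps of the chain.

\begin{lemma}\label{trans-lem}
Let $p\neq q$ be corners of $\nu$ and set $\mu=\nu-p-q$. Along $X^\circ_\mu$ the variety $X_\nu$ is smooth and the divisors $X_{\nu-p}$ and $X_{\nu-q}$ meet transversally.
\end{lemma}

\begin{proof}
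By (P2) the four shapes between $\mu$ and $\nu$ correspond to $w_\mu$, $sw_\mu$, $tw_\mu$, and $stw_\mu$ for commuting simple reflections $s$ and $t$. Let $P_{s,t}$ be the parabolic subgroup generated by $s$, $t$, and the Borel subgroup $B$. The action map sends $P_{s,t}\times^BX_\mu^\circ$ bijectively onto the union of the four cells. This union is open in the normal variety $X_\nu$, so the map is an isomorphism by Zariski's main theorem. The source is a bundle over $P_{s,t}/B=\PP^1\times\PP^1$ with smooth fibers, and the two divisors are the preimages of one line from each ruling.
\end{proof}

Suppose $|\nu|\geq d+2$ and $c_\nu>0$. Let $\mathsf p$ be the first box removed by the descending chain from $\nu$. Let $\mathsf p'$ be the second box removed if this box is also a corner of $\nu$, and otherwise let $\mathsf p'=\mathsf p$. Two distinct corners $p$ and $q$ are removed in either order with probability $m_pm_qc_{\nu-p-q}/c_\nu$. Hence
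\be\label{exch-eq}
(\mathsf p,\lambda_{K-2})\text{ and }(\mathsf p',\lambda_{K-2})\text{ have the same distribution.}
\ee
The next lemma is the only place where the irreducibility of $Y$ is used.

\begin{lemma}\label{hodge-lem}
Every real function $g$ on the corners of $\nu$ satisfies
\[\EE[g(\mathsf p)g(\mathsf p')]\leq\EE[g(\mathsf p)]^2.\]
\end{lemma}

\begin{proof}
Let $r=|\nu|-d-2$. Let $\iota:\tilde Y\to X$ be a projective resolution of singularities of $Y$. Write $T$ for the irreducible variety of tuples $(\gamma,H_1,\dots,H_r)$ where $\gamma\in G$ and each $H_i$ is a hyperplane, and define
\[\mathcal S:=\{(y,\gamma,H_1,\dots,H_r)\in\tilde Y\times T:\iota(y)\in \gamma X_\nu\cap H_1\cap\dots\cap H_r\}.\]
The map $\tilde Y\times G\to X$ sending $(y,\gamma)\mapsto\gamma^{-1}\iota(y)$ is a fiber bundle whose fiber is a principal $P$-bundle over $\tilde Y$. The hyperplanes through $\iota(y)$ form a projective space. Therefore $\mathcal S\to X_\nu$ is smooth with irreducible fibers, and so $\mathcal S$ is normal and irreducible.

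Let $S$ be the geometric generic fiber of $\mathcal S\to T$. It is nonempty since $c_\nu>0$, so it is a disjoint union of normal projective surfaces. As $\mathcal S$ is irreducible, the absolute Galois group of the function field of $T$ permutes these surfaces transitively.

For each corner $p$ let $D_p\subset S$ be the preimage of $X_{\nu-p}$. This is a reduced, Galois invariant Weil divisor, and $\sum_pm_pD_p$ represents $H$ by (P3). The preimage in $S$ of a cell of codimension at least three in $X_\nu$ is empty. Thus, when $p\neq q$, the divisors $D_p$ and $D_q$ meet only over $X^\circ_{\nu-p-q}$, and by Lemma~\ref{trans-lem} they meet transversally at smooth points of $S$. Kleiman's transversality theorem now gives
\[H^2=c_\nu,\qquad H\cdot D_p=c_{\nu-p},\qquad D_p\cdot D_q=c_{\nu-p-q}\quad(p\neq q)\]
for Mumford's intersection pairing on normal surfaces \cite{Mumford}.

Let $E=\sum_pg(p)m_pD_p$. Then $E\cdot H=c_\nu\EE[g(\mathsf p)]$. Using $H=\sum_pm_pD_p$ to eliminate the self-intersections, we get
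\[
\begin{aligned}
E^2&=\sum_pg(p)^2m_pc_{\nu-p}-\sum_{\{p,q\}}\bigl(g(p)-g(q)\bigr)^2m_pm_qc_{\nu-p-q}\\
&=c_\nu\EE[g(\mathsf p)^2]-\tfrac12c_\nu\EE\bigl[(g(\mathsf p)-g(\mathsf p'))^2\bigr]
=c_\nu\EE[g(\mathsf p)g(\mathsf p')],
\end{aligned}
\]
where the last step uses \eqref{exch-eq}. The Hodge index theorem gives $E^2\,H^2\leq(E\cdot H)^2$ on each component of $S$. By Galois invariance all components contribute equally to these three numbers, so the inequality holds on $S$. Dividing by $c_\nu^2$ proves the lemma.
\end{proof}

The following argument is adapted from \cite{CGM}.

\begin{proposition}\label{convex-prop}
Let $\phi\geq0$ be a function on shapes of size $d$. For the descending chain from $\nu$, set $\phi_j:=\EE[\phi(\lambda_d)\mid\lambda_j]$. Then the sequence $\Ent(\phi_j)$ for $d\leq j\leq K$ is convex.
\end{proposition}

\begin{proof}
Fix $j\geq d+2$ and condition on $\lambda_j$. Define $\mathsf p$ and $\mathsf p'$ relative to this shape. We claim that
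\be\label{local-eq}\Ent(\phi_{j-2}\mid\lambda_j)\geq2\Ent(\phi_{j-1}\mid\lambda_j).\ee
Both sides vanish if $\phi_j=0$, so after rescaling we may assume $\phi_j=1$. Write $\phi_{j-1}=g(\mathsf p)$. By the Markov property and \eqref{exch-eq}, one has $g(\mathsf p)=\EE[\phi_{j-2}\mid\mathsf p]$ and $g(\mathsf p')=\EE[\phi_{j-2}\mid\mathsf p']$. The difference between the two sides of \eqref{local-eq} is therefore
\[\EE\Bigl[\phi_{j-2}\log\frac{\phi_{j-2}}{g(\mathsf p)g(\mathsf p')}\Bigr]\geq\EE\bigl[\phi_{j-2}-g(\mathsf p)g(\mathsf p')\bigr]\geq0,\]
by the inequality $a\log(a/b)\geq a-b$ and Lemma~\ref{hodge-lem}. Averaging \eqref{local-eq} over $\lambda_j$ gives
$\Ent(\phi_{j-2})-\Ent(\phi_j)\geq2\Ent(\phi_{j-1})-2\Ent(\phi_j)$, which is the desired convexity.
\end{proof}

\section{Concentration for subvarieties}\label{var-sect}

We keep the notation of the previous section.

\begin{proposition}\label{conc-prop}
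Suppose $c_\nu>0$ and $k:=|\nu|-d\geq1$. The following hold for the descending chain from $\nu$ and all $t\geq 0$.
\begin{enumerate}
\item[(a)] If $\phi\geq0$ then $\Ent(\phi(\lambda_d))\leq k\,\EE\bigl[\Ent(\phi(\lambda_d)\mid\lambda_{d+1})\bigr]$.
\item[(b)] If $f$ is $1$-Lipschitz then $\Prob_\nu(f-\EE f\geq t)\leq e^{-2t^2/k}$.
\item[(c)] If $A$ and $B$ are sets of shapes of size $d$ with $\dist(A,B)\geq t$, then $\Prob_\nu(A)\Prob_\nu(B)\leq e^{-t^2/k}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Ent(\phi_K)=0$, Proposition~\ref{convex-prop} shows that $\Ent(\phi_d)$ is at most $k$ times $\Ent(\phi_d)-\Ent(\phi_{d+1})$. This is part (a).

The rest is Herbst's argument; see \cite[\S6.1]{BLM}. Given $\lambda_{d+1}$, the values of $f(\lambda_d)$ lie in an interval of length one, so have variance at most $1/4$ under any distribution. The ratio $\Ent(e^{\theta f}\mid\lambda_{d+1})/\EE[e^{\theta f}\mid\lambda_{d+1}]$ equals $\int_0^\theta sV(s)\,ds$, where $V(s)$ is the variance of $f$ under the conditional law tilted by $e^{sf}$. This ratio is therefore at most $\theta^2/8$. By part (a), the function $\theta^{-1}\log\EE[e^{\theta f}]$ has derivative at most $k/8$, so
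\[\EE\bigl[e^{\theta(f-\EE f)}\bigr]\leq e^{k\theta^2/8}\quad\text{for all real }\theta.\]
Markov's inequality with $\theta=4t/k$ gives (b). For (c), take $f=\dist(\,\cdot\,,A)$ and $\theta=2t/k$, and note that $\Prob_\nu(A)\Prob_\nu(B)\leq e^{-\theta t}\,\EE[e^{-\theta f}]\,\EE[e^{\theta f}]$.
\end{proof}

\begin{theorem}\label{var-thm}
Let $Y\subseteq X$ be an irreducible subvariety of dimension $D\geq1$ with $[Y]=\sum_\lambda b_\lambda[X_\lambda]$. Choose $\lambda$ with probability $b_\lambda\deg(X_\lambda)/\deg(Y)$. Then every $1$-Lipschitz function $f$ satisfies
\[\Prob\bigl(f(\lambda)-\EE f\geq t\bigr)\leq\exp(-2t^2/D)\quad\text{for all }t\geq0.\]
\end{theorem}

\begin{proof}
Take $\nu=\Lambda$ in Proposition~\ref{conc-prop}(b), so that $k=D$ and $c_\nu=\deg Y$. By \eqref{law-eq} the shape $\lambda_d^\vee$ has the stated distribution.
\end{proof}

\begin{example}
The diagonal in $\PP^D\times\PP^D$ has class $\sum_i[\PP^i\times\PP^{D-i}]$. Here the index $i$ has probability $2^{-D}\binom Di$ and the theorem is Hoeffding's inequality. Thus the constant $2$ is optimal.
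\end{example}

\begin{example}
If $Y$ is the Richardson variety of a skew shape $\alpha/\beta$ with $D$ boxes, then $b_\lambda$ is the Littlewood--Richardson coefficient $c^\alpha_{\beta\lambda}$. In this case $\lambda$ is the shape of the rectification of a uniformly random standard tableau of shape $\alpha/\beta$. The theorem requires no hypotheses on $\alpha$ or $\beta$, and applies equally to shifted skew shapes.
\end{example}

We also get a connectivity statement for shapes, in the spirit of a word property.

\begin{corollary}
Any two shapes with nonzero coefficients in $[Y]$ are joined by a sequence of such shapes in which each step moves one box. In particular, this holds for both expansions \eqref{F-eq}.
\end{corollary}

\begin{proof}
Assume $\dim Y\geq1$. Apply Proposition~\ref{conc-prop}(a), with $\nu=\Lambda$, to the indicator function of one equivalence class. The right side is zero, so this class has probability one. The second claim follows by Theorem~\ref{graph-thm}.
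\end{proof}

\section{Estimates for characters}\label{char-sect}

Fix positive integers $n$ and $d\leq n^2$, and write $(d)_j=d(d-1)\cdots(d-j+1)$. In this section $\mu$ is a partition of $d$ inside the $n\times n$ square. For $i\geq1$ define
\[\alpha_i:=\max\{0,\mu_i-i+\tfrac12\}\quand\beta_i:=\max\{0,\mu^\top_i-i+\tfrac12\},\]
and set $\alpha_i=\beta_i=0$ for $i\leq0$. Let $s_\kappa(\alpha|\beta)$ be the value of $s_\kappa$ under the specialization $p_r\mapsto p_r(\alpha|\beta):=\sum_i(\alpha_i^r-(-\beta_i)^r)$. Then
\be\label{p-eq}p_1(\alpha|\beta)=d\quand|p_r(\alpha|\beta)|\leq dn^{r-1}.\ee

The next lemma comes from Naruse's hook length formula, which has also been used to bound characters by Teyssier and Th\'evenot \cite{TT}.

\begin{lemma}\label{naruse-lem}
If $\kappa\subseteq\mu$ has $j$ boxes then $(d)_j\,f^{\mu/\kappa}/f^\mu\leq s_\kappa(\alpha|\beta)$.
\end{lemma}

\begin{proof}
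A semistandard tableau $U$ of shape $\kappa$ with entries in $\ZZ$ determines the set of positions $\mathcal D_U=\{(U_{ab},U_{ab}+b-a):(a,b)\in\kappa\}$. The sets $\mathcal D_U$ contained in $\mu$ are the excited diagrams of $\mu/\kappa$. Naruse's formula \cite{MPP} and a formula of Goulden and Greene \cite{GG} respectively state that
\[(d)_j\frac{f^{\mu/\kappa}}{f^\mu}=\sum_{U\,:\,\mathcal D_U\subseteq\mu}\ \prod_{(a,b)\in \mathcal D_U}h_\mu(a,b)
\quand
s_\kappa(\alpha|\beta)=\sum_U\prod_{(a,b)\in \mathcal D_U}(\alpha_a+\beta_b).\]
The hook length $h_\mu(a,b)=(\mu_a-a+\frac12)+(\mu_b^\top-b+\frac12)$ is at most $\alpha_a+\beta_b$.
\end{proof}

Say that a function $\chi$ on $S_d$ is \defn{$n$-bounded} if it is a convex combination of normalized irreducible characters $\chi^\mu/f^\mu$ with each $\mu$ inside the $n\times n$ square. Below, $\tau$ ranges over the partitions of size at most $d$ with no parts equal to one, including the empty partition. We write $\chi(\tau)$ for the value of $\chi$ on the permutations whose nontrivial cycles have lengths $\tau$. There are $(d)_{|\tau|}/z_\tau$ such permutations, where $z_\tau$ has its usual meaning \cite{Mac}.

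\begin{proposition}\label{char-prop}
If $\chi$ is $n$-bounded and $0\leq x\leq1/(6n^2)$ then
\[\Phi_\chi(x):=\sum_\tau\frac{(d)_{|\tau|}^2}{z_\tau}\chi(\tau)^2x^{|\tau|}\leq\exp(36n^6x^2).\]
\end{proposition}

What matters later is that the exponent has no term linear in $x$.

\begin{proof}
By convexity we may assume $\chi=\chi^\mu/f^\mu$. Let $y=3x\leq1/(2n^2)$. The restriction of $\chi$ to $S_j$ is $\sum_{\kappa\vdash j}(f^{\mu/\kappa}/f^\mu)\chi^\kappa$. Compute the squared norm of this restriction in two ways, multiply by $(d)_j^2y^j$, and sum over $j$. This gives
\be\label{norm-eq}
\sum_\tau\frac{(d)_{|\tau|}^2}{z_\tau}\chi(\tau)^2y^{|\tau|}R_{d-|\tau|}(y)=\sum_{\kappa\subseteq\mu}\Bigl((d)_{|\kappa|}\frac{f^{\mu/\kappa}}{f^\mu}\Bigr)^2y^{|\kappa|},
\ee
where $R_b(y):=\sum_i(b)_i^2y^i/i!$ accounts for fixed points. By Lemma~\ref{naruse-lem}, the Cauchy identity, and \eqref{p-eq}, the right side is at most
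\[\exp\Bigl(\sum_{r\geq1}p_r(\alpha|\beta)^2y^r/r\Bigr)\leq\exp(d^2y+n^6y^2).\]

Next we bound $R_b(y)$ from below. Select each square of a $b\times b$ board independently with probability $y/(1+y)$. The probability that no two selected squares share a row or column is $R_b(y)(1+y)^{-b^2}$. This event is an intersection of at most $b^3$ decreasing events, each of probability at least $1-y^2$. Harris's inequality \cite[\S2.10]{BLM} therefore gives
\[\log R_b(y)\geq b^2\log(1+y)+b^3\log(1-y^2)\geq b^2y-3b^3y^2.\]
When $b=d-|\tau|$ this is at least $d^2y-|\tau|-3n^6y^2$, because $2dy\leq1$. Substituting into \eqref{norm-eq} yields $\Phi_\chi(x)\leq\Phi_\chi(y/e)\leq\exp(4n^6y^2)$.
\end{proof}

The last ingredient is an extrapolation bound of Remez type.

\begin{lemma}\label{interp-lem}
Suppose $h$ is analytic near the disk $|x|\leq1/(24n^2)$, with $h(0)=1$ and $|h(x)|\leq\exp(576n^6|x|^2)$ on this disk. For each integer $1\leq m\leq n^2$ there is an integer $K$ with
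\[100n^3/\sqrt m\leq K\leq202n^3/\sqrt m\quand|h(1/K)|\geq\tfrac12(4e)^{-m}.\]
\end{lemma}

\begin{proof}
For $0\leq i\leq m$ let $K_i=(m+i)\lceil100n^3m^{-3/2}\rceil$ and $x_i=1/K_i$. All $K_i$ lie in the required range. The circle $|\zeta|=3x_0$ is inside the disk, and on it we have $|h(\zeta)|\leq2^m$ and $|x_i/(\zeta-x_i)|\leq\frac12$.

Let $L$ be the polynomial of degree at most $m$ that agrees with $h$ at $x_0,\dots,x_m$. Hermite's remainder formula gives
\[|1-L(0)|=\Bigl|\frac1{2\pi}\oint_{|\zeta|=3x_0}h(\zeta)\prod_{i=0}^m\frac{x_i}{\zeta-x_i}\,\frac{d\zeta}\zeta\Bigr|\leq\frac12.\]
On the other hand, Lagrange's formula reads $L(0)=\sum_ih(x_i)\prod_{j\neq i}\frac{m+i}{i-j}$. The absolute values of its coefficients sum to at most $\sum_i\frac{(2m)^m}{i!(m-i)!}\leq(4e)^m$. Hence some $i$ has $|h(x_i)|\geq\frac12(4e)^{-m}$.
\end{proof}

\section{Concentration for words}\label{word-sect}

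Let $w\in S_n$ and $z=z^{-1}\in S_n$, and let $\mathcal W$ be one of the sets $\cR(w)$, $\iR(z)$, or $\iR^+(z)$. Write $\pi$ for the distribution of the shape of a uniformly random element of $\mathcal W$. The last two sets give the same distribution, since erasing primes is a $2^{\cyc(z)}$-to-one map.

\begin{theorem}\label{sets-thm}
If $A$ and $B$ are sets of shapes with $\dist(A,B)\geq t\geq 0$, then
\[\pi(A)\,\pi(B)\leq\exp\Bigl(1-\frac{t^4}{1010^2\,n^6}\Bigr).\]
\end{theorem}

\begin{proof}
For reduced words let $F=F_w$, $u_\lambda=s_\lambda$, and $\epsilon=1$. For involution words let $F=\hat Q_z$, $u_\lambda=Q_\lambda$, and $\epsilon=2$. Write $F=\sum_\lambda a_\lambda u_\lambda$ and let $d\leq n^2$ be its degree. The functions $u_\lambda$ are orthogonal for the inner product with $\langle p_\rho,p_{\rho'}\rangle=\delta_{\rho\rho'}z_\rho\epsilon^{-\ell(\rho)}$, where $\ell(\rho)$ is the number of parts \cite[\S\S I.4, III.8]{Mac}. We may assume that $d\geq1$ and that $A$ and $B$ are nonempty subsets of the support $\Omega$ of $\pi$. Then $t\leq n^2$.

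Set $F_A=\sum_{\lambda\in A}a_\lambda u_\lambda$ and fix an integer $K>d$. Apply Section~\ref{general-sect} to the variety in Theorem~\ref{graph-thm} for some $N\geq\max\{n,K\}$. By \eqref{law-eq}, the coefficient of $u_\nu$ in $F_A\,u_{(1)}^{K-d}$ is $c_\nu\Prob_\nu(A)$, or zero if $c_\nu=0$. Multiply the inequality in Proposition~\ref{conc-prop}(c) by $c_\nu^2\langle u_\nu,u_\nu\rangle$ and sum over $\nu$. This gives
\be\label{inner-eq}
\bigl\langle F_A\,p_1^{K-d},\,F_B\,p_1^{K-d}\bigr\rangle\leq e^{-t^2/K}\bigl\langle F\,p_1^{K-d},\,F\,p_1^{K-d}\bigr\rangle.
\ee

We now evaluate both sides using power sums. Let $\gamma$ be the coefficient of $p_1^d$ in $F$. The coefficient of $p_1^d$ in $F_A$ is $\gamma\pi(A)$, since $p_1^d$ is the only power sum product containing $x_1x_2\cdots x_d$. Moreover, $F_A$ is a nonnegative combination of Schur functions indexed by partitions in the $n\times n$ square. By the Frobenius formula there is an $n$-bounded function $\chi_A$ with
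\[F_A=\gamma\,\pi(A)\sum_\tau\frac{(d)_{|\tau|}}{z_\tau}\chi_A(\tau)\,p_\tau\,p_1^{d-|\tau|}.\]
The left side of \eqref{inner-eq} is therefore $\gamma^2K!\,\epsilon^{-K}\pi(A)\pi(B)\,h_{AB}(1/K)$, where
\[h_{AB}(x):=\sum_\tau\epsilon^{|\tau|-\ell(\tau)}\frac{(d)_{|\tau|}^2}{z_\tau}\chi_A(\tau)\chi_B(\tau)\prod_{i=0}^{|\tau|-1}\frac x{1-ix}.\]
This rational function does not depend on $K$. It satisfies $h_{AB}(0)=1$ and $h_{AB}(1/K)\geq0$. We have shown that
\be\label{h-eq}
\pi(A)\,\pi(B)\,h_{AB}(1/K)\leq e^{-t^2/K}h_{\Omega\Omega}(1/K)\quad\text{for all integers }K>d.
\ee

If $|x|\leq1/(24n^2)$ and $0\leq i<d$ then $|x/(1-ix)|\leq2|x|$. The Cauchy--Schwarz inequality and Proposition~\ref{char-prop} then give
\[|h_{AB}(x)|\leq\sqrt{\Phi_{\chi_A}(4|x|)\,\Phi_{\chi_B}(4|x|)}\leq\exp(576n^6|x|^2),\]
and the same bound holds for $h_{\Omega\Omega}$. Given an integer $1\leq m\leq n^2$, choose $K$ by applying Lemma~\ref{interp-lem} to $h_{AB}$. Then $K\geq100n^2>d$ and $h_{\Omega\Omega}(1/K)\leq2^m$. Writing $y=t^2/(1010n^3)$, we deduce from \eqref{h-eq} that
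\[\pi(A)\,\pi(B)\leq2(8e)^me^{-5y\sqrt m}\leq e^{4m-5y\sqrt m}.\]
The theorem is trivial if $y<1$. Otherwise take $m=\lfloor y^2\rfloor$, which lies between $1$ and $n^2$. The last exponent is then at most $-m\leq1-y^2$.
\end{proof}

We can now prove the result stated in the introduction.

\begin{theorem}\label{main-thm}
There are absolute constants $c,C>0$ such that for each $n$ and each set $\mathcal W$ as above, some shape $\lambda^*$ satisfies
\[\pi\bigl(\{\lambda:\dist(\lambda,\lambda^*)\geq\varepsilon n^2\}\bigr)\leq\exp(-c\,\varepsilon^4n^2)\quad\text{for all }\varepsilon\geq Cn^{-2/5}.\]
\end{theorem}

\begin{proof}
It suffices to find a set $A$ with $\pi(A)\geq\frac12$ and diameter $O(n^{8/5})$. Indeed, choose any $\lambda^*\in A$. If $C$ is large, then the set in the statement has distance at least $\varepsilon n^2/2$ from $A$. Theorem~\ref{sets-thm} gives the desired bound up to a factor $2e$, which can be absorbed since $\varepsilon^4n^2\geq C^4$.

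The shapes in the support of $\pi$ occupy a common range of at most $2n$ diagonals. Let $r=\lceil n^{3/5}\rceil$ and split this range into $q\leq3n^{2/5}$ intervals of length at most $r$. Let $N_i(\lambda)$ count the boxes of $\lambda$ on the diagonals in the $i$th interval. For each $\eta\in\{\pm1\}^q$ the function $f_\eta=\frac12\sum_i\eta_iN_i$ is $1$-Lipschitz.

The lengths of adjacent diagonals in an ordinary or shifted shape differ by at most one. Thus, on each interval, the difference between the diagonal lengths of two shapes $\lambda$ and $\mu$ either has constant sign or is bounded by $2r$ in absolute value. It follows that
\be\label{net-eq}\dist(\lambda,\mu)\leq\max_\eta\bigl(f_\eta(\lambda)-f_\eta(\mu)\bigr)+qr^2.\ee

By Theorem~\ref{sets-thm}, each $f_\eta$ differs from its median by $t$ or more with probability at most $4e\exp(-t^4/(1010^2n^6))$. There are $2^q$ choices of $\eta$. Hence there is some $t=O((n^6q)^{1/4})=O(n^{8/5})$ such that the set $A$ on which every $f_\eta$ is within $t$ of its median has probability at least $\frac12$. By \eqref{net-eq}, the diameter of $A$ is at most $2t+qr^2=O(n^{8/5})$.
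\end{proof}

The order $n^2$ in the exponent is optimal. By the ordinary and shifted hook length formulas, a shape that occurs at all is the shape of at least $d!/(2n)^d$ unprimed words, out of at most $n^d$. Its probability is therefore at least $e^{-2n^2}$. We do not know whether $\varepsilon^4$ can be replaced by $\varepsilon^2$, although Theorem~\ref{var-thm} gives Gaussian tails whenever $F_w$ is a skew Schur function.

\section{Nearby permutations}\label{near-sect}

For each $w\in S_n$ fix a \defn{typical shape} $\lambda^*(w)$ for $\cR(w)$ as in Theorem~\ref{main-thm}. The exponential rate in that theorem lets us show that this shape is stable under small changes to $w$.

\begin{theorem}\label{near-thm}
For each $\varepsilon>0$ there exists $\delta>0$ such that the following holds for all large $n$. If $v,w,x,y\in S_n$ have $v=xwy$ and $\ell(x)+\ell(y)\leq\delta n^2$, then $\dist(\lambda^*(v),\lambda^*(w))\leq\varepsilon n^2$.
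\end{theorem}

\begin{proof}
Write $\leq$ for coefficientwise comparison in the Schur basis. Removing the last letter of a word gives the first relation below. Summing Monk's rule for Stanley symmetric functions \cite{MacNotes} over $n-1$ cuts gives the second:
\be\label{monk-eq}
\sum_{i\,:\,ws_i<w}F_{ws_i}=p_1^\perp F_w,\qquad\sum_{i\,:\,ws_i>w}\bigl(w(i+1)-w(i)\bigr)F_{ws_i}\leq np_1F_w.
\ee
Call $w(i+1)-w(i)$ the \defn{gap} of an ascent. Let $s_I$ be a product of $k$ commuting generators. Iterating \eqref{monk-eq} shows that $k!F_{ws_I}\leq(p_1^\perp)^kF_w$ if they are all descents of $w$. If they are all ascents and their gaps have product $\Gamma$, then $k!\,\Gamma F_{ws_I}\leq(np_1)^kF_w$.

To a Schur positive function $F=\sum_\lambda a_\lambda s_\lambda$ of degree $d\leq n^2$, associate the measure $M_F(\lambda)=a_\lambda f^\lambda n^d/d!$. Then $M_{p_1F}=nM_F\mathsf U$ and $M_{p_1^\perp F}\leq nM_F\mathsf D$, where $\mathsf U$ and $\mathsf D$ are the usual Markov kernels on Young's lattice that add and remove a box.

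By odd-even transposition sort \cite[\S5.3.4]{Knuth}, the permutation $y$ has a reduced word made of $n$ layers of commuting generators. Multiply $w$ by these layers in turn, treating the ascents and descents in each layer separately. Suppose there are $a$ ascents and $b$ descents in all, so $a+b=\ell(y)$.

The factorials that arise have product at least $(a!/n^a)(b!/n^b)$. No pair of values is exchanged twice and at most $n$ pairs have a given gap, so the product of all gaps is at least $a!/n^a$. Therefore
\[M_{F_{wy}}\leq\Bigl(\frac{n^{2a}}{a!}\Bigr)^2\,\frac{n^{2b}}{b!}\,M_{F_w}\mathsf K\]
for a Markov kernel $\mathsf K$ that adds or removes at most $\ell(y)$ boxes. Left multiplication is handled in the same way, since inverting $w$ transposes every shape in $F_w$.

We conclude that $M_{F_v}\leq e^{\eta n^2}M_{F_w}\mathsf K$, where now $\mathsf K$ changes at most $\delta n^2$ boxes and $\eta=O(\delta\log(e/\delta))$. Exchanging $v$ and $w$ shows that the total mass of $M_{F_w}$ is at most $e^{\eta n^2}$ times that of $M_{F_v}$. The two shape distributions thus satisfy $\pi_v\leq e^{2\eta n^2}\pi_w\mathsf K$.

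Choose $\delta\leq\varepsilon/3$ so that $2\eta<c(\varepsilon/3)^4$. By Theorem~\ref{main-thm}, a shape drawn from $\pi_v$ is, with probability tending to one, within $2\varepsilon n^2/3$ of $\lambda^*(w)$ and also within $\varepsilon n^2/3$ of $\lambda^*(v)$. The result follows.
\end{proof}

\begin{corollary}
If two sequences $v_n,w_n\in S_n$ converge to the same permuton, then $\dist(\lambda^*(v_n),\lambda^*(w_n))=o(n^2)$.
\end{corollary}

\begin{proof}
The hypothesis means that the empirical measures of the points $(i/n,v_n(i)/n)$ and $(i/n,w_n(i)/n)$ have the same weak limit. We can therefore match the entries of the two permutation matrices with total displacement $o(n^2)$. Such a matching gives a factorization $v_n=xw_ny$, and $\ell(x)+\ell(y)=o(n^2)$ because $\ell(x)\leq\sum_i|x(i)-i|$.
\end{proof}

For example, a uniformly random reduced word for a uniformly random permutation has, with probability tending to one, a shape within $o(n^2)$ of a partition depending only on $n$. Our arguments do not identify this partition. They also compare only permutations of the same size, so they do not show that the rescaled typical shapes converge as $n\to\infty$.

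\end{document}
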